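\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\GDes}{GDes}
\DeclareMathOperator{\DB}{DB}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\LC}{LC}
\DeclareMathOperator{\LRM}{LRM}
\def\tot{\mathrm{tot}}
\def\ott{\overline{\mathrm{tot}}}
\def\tw{\mathrm{tw}}
\def\wt{\mathrm{wt}}
\def\inv{\mathrm{inv}}
\def\mak{\mathrm{mak}}
\def\sta{\mathrm{st}_\alpha}
\def\stb{\mathrm{st}_\beta}
\def\SG{\mathfrak S}
\def\SFE{\mathfrak{SF}}
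\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}

\title[Multistatistics and the two-species PASEP]{Multistatistics on
Stirling permutations and the two-species PASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bijections, statistics, permutations, exclusion process}

\begin{document}

\begin{abstract}
Nunge proved that recoils, descent tops and $31$-$2$ patterns of
permutations are equidistributed with three statistics on subexcedent
functions, thereby refining the stationary distribution of the PASEP
with boundary rates $\alpha=\beta=1$. We extend his bijective theorem
to subexcedent functions of any Ferrers shape, to partially signed
permutations, and to the two-species PASEP with arbitrary $\alpha$ and
$\beta$. The last extension answers a question of Corteel and Nunge.
We also find all lattice congruences of the weak order on whose classes
the original theorem holds.
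\end{abstract}
\maketitle

\section{Introduction}

The partially asymmetric simple exclusion process (PASEP) describes
particles on a finite row of sites. They jump to the right with rate
$1$ and to the left with rate $q$, enter at the left end with rate
$\alpha$, and leave at the right end with rate $\beta$. When
$\alpha=\beta=1$, the stationary probability of a state counts the
permutations with a given set of descent tops, with $q$ recording the
$31$-$2$ patterns~\cite{CW,SW}.

Novelli, Thibon and Williams~\cite{NTW} refined these probabilities by
the entries of a transition matrix in the algebra of noncommutative
symmetric functions. They computed the entries from Lehmer codes, or
subexcedent functions, and conjectured that the refinement is the one
given by recoils. This is the main theorem of Nunge~\cite{Nu}. In the
notations of Section~\ref{sec:back}, it states that for all sets $I$
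and $Y$,
\begin{equation}\label{eq:nunge}
\sum_{\substack{\Des(u)=I\\ \LC(u)=p(Y)}}q^{\wt(u)}
=\sum_{\substack{\Rec(\sigma)=I\\ \GDes(\sigma)=Y}}q^{\tot(\sigma)} .
\end{equation}
His bijection also follows left-to-right maxima. Forgetting $Y$ shows
that inversions and a form of the statistic mak of~\cite{FZ} are
equidistributed on recoil classes. Liu~\cite{Liu} recently proved this
consequence, refined by records, for mak and for several other Mahonian
statistics.

Two generalizations of the right-hand side of~\eqref{eq:nunge} are
known once recoils are forgotten. Josuat-Verg\`es~\cite{JV} interpreted
$\alpha$ and $\beta$ on permutations. Corteel and Nunge~\cite{CN}
treated two species of particles at $\alpha=\beta=1$, by means of
partially signed permutations. They left as an open problem the
interpretation of $\alpha$ and $\beta$ on these
objects~\cite[Section~7]{CN}. The two-species process with all three
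parameters has a formula in terms of rhombic alternative
tableaux~\cite{MV}. Corteel, Kim, Mandelshtam and Nadeau~\cite{CKMN}
have carried statistics of these tableaux to assembl\'ees, where $q$
counts crossings, and have mapped the marked Laguerre histories
of~\cite{CN} onto assembl\'ees.

We prove~\eqref{eq:nunge} for two species and arbitrary $\alpha$,
$\beta$, $q$ (Theorem~\ref{thm:pasep}). Our statistics for $\alpha$ and
$\beta$ are computed from the descents and patterns of a partially
signed permutation, without tableaux, and answer the question
of~\cite{CN}. The underlying bijection is more general
(Theorem~\ref{thm:main}). The staircase bounding a subexcedent function
may be replaced by any Ferrers shape, permutations then becoming
Stirling permutations. Descent bottoms are followed too, as well as the
numbers of $31$-$2$ and $2$-$31$ patterns at each letter. The
construction is summarized by the diagram
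\begin{equation}\label{eq:diagram}
\text{SF}\ \underset{\ref{sec:deck}}{\overset{\phi_R}{\longrightarrow}}\
\text{H}\ \underset{\ref{sec:FV}}{\overset{\psi}{\longrightarrow}}\
\text{P},
\qquad\qquad
\text{H}\ \underset{\ref{sec:red}}{\overset{\theta_R}{\longrightarrow}}\
\text{RH},
\end{equation}
where SF, H, P and RH stand for subexcedent functions, histories,
permutations and reduced histories, $R$ is the set of signs, and the
numbers refer to sections.

The idea of meeting at histories is Nunge's, and $\psi$ extends the
Fran\c con--Viennot bijection~\cite{FV}. The map $\phi_R$ replaces the
sorting algorithm of~\cite{Nu} by a single pass through a deck of
cards, in which moved cards are marked as in the classical analysis of
shuffles~\cite{AD}. The map $\theta_R$ reveals $\alpha$ and $\beta$. In
defining the statistic for $\alpha$ we borrow from~\cite{JV} the device
of counting extremal steps only on one side of a distinguished step. We
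do not treat the five-parameter process, in which particles enter and
leave at both ends.

One may also ask whether recoil classes can be replaced by smaller
ones, such as the co-sylvester classes studied in~\cite{Nu}. We show
that they can be cut by both kinds of maxima after a change of
convention (Theorem~\ref{thm:zero}). Among lattice congruences of the
weak order, however, exactly one refinement of the recoil congruence is
possible (Theorem~\ref{thm:opt}), and co-sylvester classes fail for
every $n\ge4$.

Section~\ref{sec:back} contains the definitions.
Sections~\ref{sec:FV}, \ref{sec:deck} and~\ref{sec:red} describe the
three maps of~\eqref{eq:diagram}. They are put together in
Section~\ref{sec:main}, and Section~\ref{sec:var} deals with smaller
classes.

\section{Notations and background}\label{sec:back}

\subsection{Permutations and subexcedent functions}

We write $[n]=\{1,\dots,n\}$ and $[m]_q=1+q+\dots+q^{m-1}$, and
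$\chi(\cdot)$ is $1$ for a true statement and $0$ for a false one. We
use sets where~\cite{Nu} uses compositions. Fix nonnegative integers
$s=(s_1,\dots,s_n)$ and put $\lambda_k=s_{k+1}+\dots+s_n$ for
$0\le k\le n$. Every partition, followed by a zero, is of the form
$(\lambda_1,\dots,\lambda_n)$. We call $s=(1,\dots,1)$ the
\emph{ordinary case}.

\begin{definition}
An \emph{$s$-permutation} is a word on $[n]$ such that, for every $k$,
\begin{itemize}
\item the letter $k$ occurs $\max(s_k,1)$ times;
\item no larger letter lies between two occurrences of $k$;
\item if $s_k=0$, then $k$ is not immediately followed by a smaller
letter.
\end{itemize}
We denote by $\SG_s$ the set of these words.
\end{definition}

In the ordinary case $\SG_s=\SG_n$. For positive $s$ we get the
Stirling permutations of a multiset (see~\cite{GS}, where the alphabet
is reversed). For example, $3212\in\SG_{(1,2,1)}$.

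For $1\le c\le s_k$, the $c$-th occurrence of $k$ carries the
\emph{label} $(k,c)$. Labels are ordered lexicographically, and
$p(\ell)$ is the number of labels greater than or equal to $\ell$. In
the ordinary case we identify $(k,1)$ with $k$, so that $p(k)=n+1-k$.

A \emph{descent} of $\sigma\in\SG_s$ is a factor $xy$ with $x>y$. Its
\emph{top} $x$ carries a label, and its \emph{bottom} is the first
occurrence of the letter $y$. We use the following statistics.
\begin{itemize}
\item $\GDes(\sigma)$ is the set of labels of the descent tops, and
$\DB(\sigma)$ is the set of letters that are descent bottoms.
\item $\tot_k(\sigma)$ and $\ott_k(\sigma)$ are the numbers of descents
$xy$ with $x>k>y$ lying respectively to the left and to the right of
all occurrences of $k$. They count the $31$-$2$ and the $2$-$31$
patterns in which $k$ is the $2$. We put $\tot=\sum_k\tot_k$.
\item $\Rec(\sigma)$ is the set of $k$ such that the first $k+1$ is to
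the left of the first $k$.
\item $\LRM(\sigma)$ is the set of left-to-right maxima, the letters
whose first occurrence has no larger letter to its left.
\end{itemize}

Let $R$ be a set of labels, which we call \emph{signed}. Let $R^-$ be
the set of $k\in[n-1]$ such that $k+1$ has a signed label. For
$\ell=(k,c)$, let $h(\ell)$ be the number of descents of $\sigma$ whose
bottom is smaller than $k$ and whose top has a label at least $\ell$.
Define
\begin{equation}
\tw_R(\sigma)=\tot(\sigma)+\sum_{\ell\in R}h(\ell).
\end{equation}
In the ordinary case with $1\notin R$, the pairs $(\sigma,R)$ are the
partially signed permutations of~\cite{CN}, and $\tw_R$ is the weight
used there.

Let $\SFE_s$ be the set of \emph{subexcedent functions of shape
$\lambda$}, the words $u=u_1\cdots u_n$ with $0\le u_k\le\lambda_k$. We
put $\inv(u)=\sum_k u_k$ and $\Des(u)=\{k\mid u_k>u_{k+1}\}$.

\begin{algorithm}\label{alg:LC}
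Start with $S=\emptyset$. For $k=n,n-1,\dots,1$:
\begin{itemize}
\item if $u_k>|S|$, add to $S$ the $(u_k-|S|)$-th positive integer not
in $S$;
\item then add $p(\ell)$ to $S$ for every signed label $\ell$ of the
letter $k$.
\end{itemize}
Put $\LC_R(u)=S\setminus p(R)$ and
$\wt_R(u)=\inv(u)-\sum_{m\in\LC_R(u)}m$.
\end{algorithm}

We omit the subscript $R$ when $R=\emptyset$. In the ordinary case,
$\LC$ and $\wt$ are then the statistics written $\LC$ and $\alpha$
in~\cite{Nu}.

Our running example is in the ordinary case, with $n=7$ and
$R=\{3,6\}$. The permutation $\tau=6137524$ has
$\GDes(\tau)=\{5,6,7\}$, $\tot(\tau)=5$ and $h(3)=h(6)=2$, so that
$\tw_R(\tau)=9$. For $v=3413200$, the set $S$ receives $2$, $1$, $3$,
$5$ in this order. Hence $\LC_R(v)=\{1,3\}$ and $\wt_R(v)=13-4=9$.

\subsection{Histories}

Given a set $T$ of labels and a set $B\subseteq[n]$, put
\begin{align*}
h_k&=|B\cap[k-1]|-|\{(k',c)\in T\mid k'\le k\}|,\\
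h(\ell)&=|B\cap[k-1]|-|\{\ell'\in T\mid \ell'<\ell\}|
\qquad\text{for }\ell=(k,c).
\end{align*}
For $T=\GDes(\sigma)$ and $B=\DB(\sigma)$, this $h(\ell)$ agrees with
the previous one, and $h_k=\tot_k(\sigma)+\ott_k(\sigma)$.

\begin{definition}
A \emph{history} is a triple $H=(T,B,w)$ with $|T|=|B|$ and
$0\le w_k\le h_k$ for all $k\in[n]$. We put $\bar w_k=h_k-w_k$,
$\rho_k=w_k+\chi(k\in B)$, and
\[
\Des(H)=\{k\mid\rho_k>w_{k+1}\},\qquad
\tw_R(H)=\sum_k w_k+\sum_{\ell\in R}h(\ell).
\]
\end{definition}

In the ordinary case these are the Laguerre histories, or the weighted
Dyck paths of~\cite{Nu}.

\subsection{The two-species PASEP}

A state is a word of length $N$ in the letters $D$ (heavy particle),
$A$ (light particle) and $E$ (hole), with a fixed number $r$ of letters
$A$. The transitions $DE\to ED$, $DA\to AD$ and $AE\to EA$ have rate
$1$, and their reverses have rate $q$. An initial $E$ becomes $D$ with
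rate $\alpha$, and a final $D$ becomes $E$ with rate $\beta$. We assume
$\alpha,\beta,q>0$ and write $a=1/\alpha$, $b=1/\beta$. The usual PASEP
is the case $r=0$. We need the matrix ansatz of Uchiyama.

\begin{theorem}[\cite{Uc}]\label{thm:ansatz}
Suppose that operators $D,A,E$, a vector $\bra W$ and a linear form
$\ket V$ satisfy
\begin{gather*}
DE-qED=D+E,\qquad DA-qAD=A,\qquad AE-qEA=A,\\
\bra W E=a\bra W,\qquad D\ket V=b\ket V.
\end{gather*}
If the numbers $\bra WX_1\cdots X_N\ket V$ attached to the states $X$
are not all zero, they are proportional to the stationary
probabilities.
\end{theorem}

\section{Histories to permutations}\label{sec:FV}

The map $\psi$ builds a word from its smallest letters to its largest.
It uses symbols $\circ$, called \emph{slots}, to reserve room for the
letters still to come.

\begin{algorithm}\label{alg:FV}
Let $(T,B,w)$ be a history. Start with the word $\circ$. For
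$k=1,\dots,n$:
\begin{itemize}
\item take the $(w_k+1)$-st slot as the current slot;
\item if $k\in B$, write a new slot just before the current one;
\item for each of the $\max(s_k,1)$ occurrences of $k$ in turn, write
$k$ just before the current slot; if this occurrence has a label in
$T$, erase the current slot and take the next slot to the right as the
current one.
\end{itemize}
Erase the remaining slot, and call the result $\psi(T,B,w)$.
\end{algorithm}

For $T=\{5,6,7\}$, $B=\{1,2,5\}$ and $w=0112100$, we obtain
\begin{gather*}
{\circ}1{\circ}\ \to\ {\circ}1{\circ}2{\circ}\ \to\
{\circ}13{\circ}2{\circ}\ \to\ {\circ}13{\circ}24{\circ}\\
\to\ {\circ}13{\circ}524{\circ}\ \to\ 613{\circ}524{\circ}\ \to\
6137524{\circ},
\end{gather*}
so that the image is $\tau$.

\begin{proposition}\label{prop:FV}
The map $\psi$ is a bijection from histories to $\SG_s$. If
$H=(T,B,w)$ and $\sigma=\psi(H)$, then
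\begin{itemize}
\item $\GDes(\sigma)=T$, $\DB(\sigma)=B$, $\tot_k(\sigma)=w_k$ and
$\ott_k(\sigma)=\bar w_k$;
\item $\tw_R(\sigma)=\tw_R(H)$ and $\Rec(\sigma)=\Des(H)$;
\item $\LRM(\sigma)=\{k\mid\rho_k=0\}$.
\end{itemize}
\end{proposition}

\begin{proof}
For $\sigma\in\SG_s$, let $\sigma^{(k)}$ be obtained from the word
$\sigma\infty$ by replacing each maximal factor of letters larger than
$k$ by a slot. Every slot of $\sigma^{(k-1)}$ but the last one ends at
a descent $xy$ with $x\ge k>y$, and every such descent ends a slot.
Thus the first $k$ lies in slot number $\tot_k(\sigma)+1$. It is
preceded in this slot by larger letters exactly when
$k\in\DB(\sigma)$. An occurrence of $k$ that is a descent top ends its
slot, and the next occurrence, if any, begins the next slot. Any other
occurrence is followed by $k$ or, if it is the last one, by a larger
letter. So round $k$ of the algorithm, applied to the history
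$(\GDes(\sigma),\DB(\sigma),(\tot_k(\sigma))_k)$, turns
$\sigma^{(k-1)}$ into $\sigma^{(k)}$.

Conversely, let $H$ be a history, and let $t$ labels of $k$ belong to
$T$. Round $k$ starts with $h_k+t+1$ slots and erases those numbered
$w_k+1,\dots,w_k+t$. Since $w_k\le h_k$, the round can be carried out
and does not erase the last slot. Since $|T|=|B|$, only that slot
remains at the end. Slots are never adjacent after a round, each of the
other slots eventually receives a letter, and no slot is left between
two occurrences of $k$. It follows that the result $\sigma$ belongs to
$\SG_s$ and that the word after round $k$ is $\sigma^{(k)}$. The first
paragraph then recovers $H$ from $\sigma$. This proves the bijection,
the first item, and the equality of the weights.

After round $k$ there are $\rho_k$ slots to the left of the first $k$.
So $k\in\LRM(\sigma)$ if and only if $\rho_k=0$, and the first $k+1$ is
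written to the left of the first $k$ if and only if $w_{k+1}<\rho_k$.
\end{proof}

\section{Subexcedent functions to histories}\label{sec:deck}

\subsection{Description of the bijection $\phi_R$}

We use a deck of white and black cards, whose positions are numbered
$1,2,\dots$ from the top.

\begin{algorithm}\label{alg:deck}
Let $u\in\SFE_s$. Start with $\lambda_0$ white cards and
$T=B=\emptyset$. For $k=1,\dots,n$, do the following.
\begin{itemize}
\item \emph{Deal.} For each label $\ell$ of $k$ in increasing order,
remove one card: the top one if $\ell\in R$, the bottom one otherwise.
If it is black, add $\ell$ to $T$. There remain $\lambda_k$ cards.
\item \emph{Move.} Let $w_k$ be the number of black cards among the
first $u_k$ cards. If $u_k>0$, take the top card, add $k$ to $B$ if it
is white, paint it black, and put it back so that it has position
$u_k$.
\end{itemize}
Put $\phi_R(u)=(T,B,w)$.
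\end{algorithm}

The deck has $h(\ell)$ black cards before the deal to $\ell$, and $h_k$
before move $k$. It is empty at the end. Hence $\phi_R(u)$ is a
history, and $\bar w_k$ is the number of black cards below position
$u_k$ at move $k$.

For $v=3413200$ and $R=\{3,6\}$, writing $1$ for black and putting the
top on the left, the decks after the first six moves are
\[
001000,\quad 01010,\quad 1010,\quad 011,\quad 11,\quad 1.
\]
We find $T=\{5,6,7\}$, $B=\{1,2,5\}$ and $w=0112100$, which is the
history of $\tau$.

\begin{lemma}\label{lem:undo}
Let $Q$ be a deck with $m$ black cards. A move resulting in $Q$,
together with the deck to which it is applied, is determined by $w_k$
and $\chi(k\in B)$. These take exactly the values for which $w_k\ge0$
and $\rho_k=w_k+\chi(k\in B)\le m$.
\end{lemma}

\begin{proof}
If $u_k=0$, then $\rho_k=0$ and the deck has not changed. If $u_k>0$,
then $\rho_k\ge1$ and the moved card is the $\rho_k$-th black card of
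$Q$. The former deck is found by returning this card to the top, and
making it white if $k\in B$. Any black card of $Q$ and either former
color may be chosen.
\end{proof}

\begin{proposition}
The map $\phi_R$ is a bijection from $\SFE_s$ to histories.
\end{proposition}

\begin{proof}
Given a history, start from the empty deck and run the algorithm
backwards. A deal is undone by returning a card to the top or to the
bottom, with the color prescribed by $T$. As $|T|=|B|$, the deck has
$h_k+\chi(k\in B)$ black cards when move $k$ is to be undone. By
Lemma~\ref{lem:undo} and $w_k\le h_k$, there is exactly one way to undo
it. The deck finally obtained has $|T|-|B|=0$ black cards, so it is the
initial one.
\end{proof}

\subsection{The statistics through $\phi_R$}

\begin{proposition}\label{prop:deck}
If $H=(T,B,w)=\phi_R(u)$, then
\begin{itemize}
\item $\LC_R(u)=p(T\setminus R)$ and $\wt_R(u)=\tw_R(H)$;
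\item $\Des(u)\setminus R^-=\Des(H)\setminus R^-$;
\item $u_k=0$ if and only if $\rho_k=0$.
\end{itemize}
\end{proposition}

\begin{proof}
To compute $\LC_R$, leave the dealt cards under the deck, the card
dealt to $\ell$ staying at position $p(\ell)$. A deal from the bottom
then displaces nothing. Call \emph{transfers} the deals from the top
and the moves with $u_k>0$. Each takes the top card to some position,
and keeps the relative order of the other cards.

At a given time, let $S$ be the set of final positions of the cards
that will be transferred later. These cards are the first $|S|$ of the
deck, because a card that is never transferred again prevents all those
below it from reaching the top. The other cards are already in their
final relative order. Now go back in time over move $k$. If
$u_k\le|S|$, then $S$ does not change. Otherwise the moved card is the
$(u_k-|S|)$-th of those never transferred again, and its final position
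is the $(u_k-|S|)$-th positive integer not in $S$. Going back over the
deal to a signed label $\ell$ adds $p(\ell)$ to $S$. This is
Algorithm~\ref{alg:LC}, whose final set is therefore $p(T\cup R)$.

For the weight, return to the deck without the dealt cards and consider
the sum of the positions of its black cards. Move $k$ increases it by
$u_k-w_k$, whatever the color of the top card. A deal from the bottom
decreases it by $p(\ell)\chi(\ell\in T)$, and a deal from the top
decreases it by $h(\ell)$. The sum is zero at the beginning and at the
end, so that
\[
\inv(u)=\sum_k w_k+\sum_{\ell\in R}h(\ell)
+\sum_{\ell\in T\setminus R}p(\ell).
\]
This finishes the proof of the first item.

After move $k$, the first $u_k$ cards include $\rho_k$ black ones, and
the card at position $u_k$ is black if $u_k>0$. This gives the third
item. If $k\notin R^-$, the next deals are all from the bottom, so
$w_{k+1}$ counts the black cards among the first $u_{k+1}$ cards of
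this same deck. Hence $u_{k+1}<u_k$ if and only if $w_{k+1}<\rho_k$.
\end{proof}

\section{Histories to reduced histories}\label{sec:red}

In this section we are in the ordinary case, with
$R\subseteq\{2,\dots,n\}$. We put $r=|R|$ and
$j_k=|R\cap\{k+1,\dots,n\}|$.

\subsection{Description of the bijection $\theta_R$}

The following algorithm declares each letter \emph{flat} or
\emph{rising} and gives it a \emph{depth} $d_k$. It uses only $T$, $B$
and the numbers $\bar w_k$. On a permutation, these are the descent
tops, the descent bottoms and the numbers of $2$-$31$ patterns.

\begin{algorithm}\label{alg:scan}
Start with the empty binary word $\epsilon$. For $k=n,n-1,\dots,1$:
\begin{itemize}
\item Step 1. Let $\epsilon$ have $t$ ones and $z$ zeros.
\begin{itemize}
\item[(a)] If $k\notin B$, then $k$ is flat and $d_k=\bar w_k+z$.
\item[(b)] If $k\in B$ and $\bar w_k<t$, then $k$ is flat. Change the
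$(\bar w_k+1)$-st one of $\epsilon$ into a zero, and let $d_k$ be the
number of zeros to its right.
\item[(c)] If $k\in B$ and $\bar w_k\ge t$, then $k$ is rising and
$d_k=\bar w_k-t$.
\end{itemize}
\item Step 2. If $k\in R$, write $\chi(k\in T)$ at the beginning of
$\epsilon$.
\end{itemize}
Put $\theta_R(T,B,w)=(T\setminus R,U,d)$, where $U$ is the set of
rising letters.
\end{algorithm}

The letter $n$ is always flat of depth $0$, so the next definition
makes sense.

\begin{definition}\label{def:st}
Let $\stb$ be the number of flat letters $k<n$ of depth $0$. Let $\sta$
be the number of rising letters of depth $0$ that are smaller than
every flat letter of depth at most $r$. These statistics are defined on
a permutation $\sigma$ through $\psi^{-1}(\sigma)$, and on a
subexcedent function $u$ through $\phi_R(u)$.
\end{definition}

In the running example $\bar w=0010010$. The rising letters are $1$ and
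$2$, and $d=0021010$. Hence $\sta=2$ and $\stb=1$.

Without signs, the definition is simpler. Among the letters $k<n$ that
are not the $2$ of a $2$-$31$ pattern, $\stb$ counts those that are not
descent bottoms, and $\sta$ counts those that are smaller than all the
letters counted by $\stb$.

\begin{definition}
A \emph{reduced history} is a triple $(Y,U,d)$ with
$Y\subseteq[n]\setminus R$, $U\subseteq[n]$ and $|Y|=|U|$, such that
for every $k$,
\[
g_k:=|U\cap[k-1]|-|Y\cap[k]|\ge0
\quad\text{and}\quad
0\le d_k\le m_k:=g_k+j_k\,\chi(k\notin U).
\]
Its \emph{weight} is $\sum_k(m_k-d_k)+\sum_{k\in R}g_k$.
\end{definition}

\begin{proposition}\label{prop:red}
The map $\theta_R$ is a bijection from histories to reduced histories,
and sends $\tw_R$ to the weight.
\end{proposition}

\begin{proof}
Let $\epsilon$ and $\epsilon'$ be the words before and after Step~1 for
the letter $k$. They have length $j=j_k$. Let them have $t$ and $t'$
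ones, let $z'=j-t'$, and put
\[
g=h_k-t',\qquad g^+=h_k+\chi(k\in B)-t.
\]
Then $g^+=g$ if $k$ is flat. If $k$ is rising, then $g^+=g+1$ and
$g\ge\bar w_k-t\ge0$. Moreover, the value of $g^+$ for the letter $k-1$
is $g+\chi(k\in T\setminus R)$. Since $g^+=0$ for the letter $n$,
descending induction gives $g\ge0$ for every letter. As $h_1=0$, for
the letter $1$ we must have $g=0$ and $\epsilon'=0^r$. Therefore
$g=g_k$ for every $k$, and $|U|=|T\setminus R|$.

Now fix $g\ge0$ and $\epsilon'$, so that $h_k=g+t'$. We list all the
ways in which Step~1 can produce $\epsilon'$, with
$0\le\bar w_k\le h_k$.
\begin{itemize}
\item In case (a), $\epsilon=\epsilon'$, and $d_k=\bar w_k+z'$ takes
each value from $z'$ to $g+j$ once.
\item In case (b), $\epsilon$ comes from changing any one zero of
$\epsilon'$ into a one, and $\bar w_k$ is the number of ones to its
left. The depth takes each value from $0$ to $z'-1$ once.
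\item In case (c), $\epsilon=\epsilon'$, and $d_k=\bar w_k-t'$ takes
each value from $0$ to $g$ once.
\end{itemize}
Thus the image of a history is a reduced history. Conversely, given a
reduced history, start with $0^r$ and undo the steps for $k=1,\dots,n$.
The list shows that Step~1 can be undone in exactly one way. Step~2 is
undone by removing the first letter of the word, which tells whether
the signed letter belongs to $T$. Throughout, $h_k=g_k+t'$, and at the
end the word is empty, so that $|T|=|B|$. We obtain the unique
preimage.

Let $\kappa(\epsilon)$ be the sum of the positions of the ones in
$\epsilon$. In Step~1 we have
\begin{equation}\label{eq:pot1}
w_k+\kappa(\epsilon)=(m_k-d_k)+\kappa(\epsilon').
\end{equation}
In cases (a) and (c) this follows from $w_k=g+t'-\bar w_k$. In case
(b) the modified letter has position $\bar w_k+z'-d_k$, and adding this
to $w_k$ gives $g+j-d_k$. If $k\in R$, Step~2 produces a word
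$\epsilon''$ with $t'+\chi(k\in T)=h(k)-g_k$ ones. Hence
\begin{equation}\label{eq:pot2}
h(k)+\kappa(\epsilon')=g_k+\kappa(\epsilon'').
\end{equation}
In the sum of all the equations \eqref{eq:pot1} and~\eqref{eq:pot2},
the terms in $\kappa$ cancel, since $\kappa$ vanishes on the empty word
and on $0^r$. This proves the claim about weights.
\end{proof}

\subsection{The statistics $\sta$ and $\stb$}

To a state $X$ of length $N=n-1$, attach the sets
\begin{equation}\label{eq:state}
R=\{k+1\mid X_k=A\},\qquad Y=\{k+1\mid X_k=E\}.
\end{equation}
Let $f(X)$ be the sum of $a^{\sta}b^{\stb}q^{\text{weight}}$ over the
reduced histories with these sets $R$ and $Y$.

\begin{proposition}\label{prop:stat}
The stationary probabilities of the two-species PASEP are proportional
to the numbers $f(X)$.
\end{proposition}

\begin{proof}
We compute $f$ with transfer matrices. Fix $r$, and put
\[
a_m=[m]_q+aq^m,\qquad b_m=[m]_q+bq^m.
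\]
Consider the vector space with the following basis, where $0\le j\le r$
and we always write $i=r-j$. There are \emph{late} vectors $\bra{g,j}$
for $g\ge0$, and \emph{early} vectors $\bra{g,j}'$ for $g\ge i$. Define
\begin{align*}
\bra{g,j}M&=[g+1]_q\bra{g+1,j}+b_{g+j}\bra{g,j},\\
\bra{g,j}'M&=a_g\bra{g+1,j}'+[g-i]_q\bra{g,j}'+q^{g-i}b_r\bra{g,j}.
\end{align*}
Call \emph{admissible} the late vectors and the early vectors with
$g>i$. The image of $M$ lies in their span. On admissible vectors, let
$P$ lower $g$ by one, and let $K$ multiply by $q^g$ and lower $j$ by
one. Both keep vectors early or late, and a vector with a negative
index is zero. Put
\[
D=M,\qquad E=MP,\qquad A=MK,\qquad \bra W=\bra{0,r}'.
\]
Let $\ket V$ take the value $1$ on the basis vectors with $g=j=0$, and
$0$ on the others.

Read a reduced history from $1$ to $n$. Before the letter $k$, record
$(g_k,j_k)$ by a vector, which is early as long as no flat letter of
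depth at most $r$ has been read. The operator $M$ sums over the type
and the depth of $k$. In particular, at an early vector, the flat
letters of depth greater than $r$ contribute $[g-i]_q$ and the others
contribute $q^{g-i}b_r$. We then apply $P$ if $k+1\in Y$, and $K$ if
$k+1\in R$. The last letter contributes a factor $1$. Therefore
\[
f(X)=\bra WX_1\cdots X_N\ket V.
\]

We claim that, on admissible vectors,
\begin{equation}\label{eq:rel}
MP-qPM=1+P,\qquad MK-qKM=K,\qquad KMP-qPMK=K.
\end{equation}
The last two relations are trivial when $j=0$, so we assume $j\ge1$ in
checking them. For $x=\bra{g,j}$, we have
\begin{align*}
xMP&=[g+1]_q\bra{g,j}+b_{g+j}\bra{g-1,j},\\
q\,xPM&=q[g]_q\bra{g,j}+qb_{g+j-1}\bra{g-1,j},\\[2pt]
q^{-g}xMK&=q[g+1]_q\bra{g+1,j-1}+b_{g+j}\bra{g,j-1},\\
q^{1-g}xKM&=q[g+1]_q\bra{g+1,j-1}+qb_{g+j-1}\bra{g,j-1},\\[2pt]
q^{-g}xKMP&=[g+1]_q\bra{g,j-1}+b_{g+j-1}\bra{g-1,j-1},\\
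q^{1-g}xPMK&=q[g]_q\bra{g,j-1}+b_{g+j-1}\bra{g-1,j-1}.
\end{align*}
For $x=\bra{g,j}'$ with $g>i$, put $e=g-i-1$. Then
\begin{align*}
xMP&=a_g\bra{g,j}'+[e+1]_q\bra{g-1,j}'+q^{e+1}b_r\bra{g-1,j},\\
q\,xPM&=qa_{g-1}\bra{g,j}'+q[e]_q\bra{g-1,j}'
 +q^{e+1}b_r\bra{g-1,j},\\[2pt]
q^{-g}xMK&=qa_g\bra{g+1,j-1}'+[e+1]_q\bra{g,j-1}'
 +q^{e+1}b_r\bra{g,j-1},\\
q^{1-g}xKM&=qa_g\bra{g+1,j-1}'+q[e]_q\bra{g,j-1}'
 +q^{e+1}b_r\bra{g,j-1},\\[2pt]
q^{-g}xKMP&=a_g\bra{g,j-1}'+[e]_q\bra{g-1,j-1}'
 +q^{e}b_r\bra{g-1,j-1},\\
q^{1-g}xPMK&=qa_{g-1}\bra{g,j-1}'+[e]_q\bra{g-1,j-1}'
 +q^{e}b_r\bra{g-1,j-1}.
\end{align*}
Subtracting these lines in pairs gives~\eqref{eq:rel}, because
\[
[m+1]_q-q[m]_q=a_{m+1}-qa_m=b_{m+1}-qb_m=1.
\]

Multiplying~\eqref{eq:rel} on the left by $M$ gives the three quadratic
relations of Theorem~\ref{thm:ansatz}. Next,
$\bra WE=(a\bra{1,r}'+b_r\bra{0,r})P=a\bra W$. Finally, for a basis
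vector $x$, the number $xD\ket V$ vanishes unless $x$ has $g=j=0$. In
that case it equals $b$, since an early vector with $g=j=0$ exists only
for $r=0$. Thus $D\ket V=b\ket V$. Some $f(X)$ is positive, so
Theorem~\ref{thm:ansatz} applies.
\end{proof}

\section{Main result}\label{sec:main}

\subsection{The equidistribution for every shape}

Let $\Phi_R=\psi\circ\phi_R$.

\begin{theorem}\label{thm:main}
For every $s$ and every set $R$ of labels, $\Phi_R$ is a bijection from
$\SFE_s$ to $\SG_s$. If $\sigma=\Phi_R(u)$, then
\begin{equation}\label{eq:main}
\begin{aligned}
\LC_R(u)&=p(\GDes(\sigma)\setminus R),&\qquad
\wt_R(u)&=\tw_R(\sigma),\\
\Des(u)\setminus R^-&=\Rec(\sigma)\setminus R^-,&
\{k\mid u_k=0\}&=\LRM(\sigma).
\end{aligned}
\end{equation}
Moreover, in Algorithm~\ref{alg:deck}, the labels that receive a black
card form $\GDes(\sigma)$, and the moves that paint a white card form
$\DB(\sigma)$. Before move $k$, there are $\tot_k(\sigma)$ black cards
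among the first $u_k$ cards and $\ott_k(\sigma)$ among the others.
\end{theorem}

\begin{proof}
Combine Propositions~\ref{prop:FV} and~\ref{prop:deck}.
\end{proof}

The ordinary case with $R=\emptyset$ contains~\eqref{eq:nunge}. Now
define
\[
\mak_R(\sigma)=\tw_R(\sigma)
+\sum_{\ell\in\GDes(\sigma)\setminus R}p(\ell).
\]
By~\eqref{eq:main}, $\mak_R(\Phi_R(u))=\inv(u)$, which gives the
following formula.

\begin{corollary}
For every $s$ and $R$, we have
$\sum_{\sigma\in\SG_s}q^{\mak_R(\sigma)}=\prod_{k=1}^n[\lambda_k+1]_q$.
\end{corollary}

In the ordinary case, and up to reverse-complement, $\mak_\emptyset$ is
the statistic mak of~\cite{FZ} and $\mak_{[n]}$ is the statistic mad
of~\cite{CSZ}. The signs therefore interpolate between these two
Mahonian statistics.

\begin{remark}
The set $R^-$ cannot be omitted from~\eqref{eq:main}. For $n=3$ and
$R=\{2\}$, the only permutation with recoil set $\{1,2\}$ has
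$\mak_R(321)=2$, whereas the only subexcedent function with this
descent set has $\inv(210)=3$.
\end{remark}

\subsection{The equidistribution for the two-species PASEP}

\begin{theorem}\label{thm:pasep}
Let $X$ be a state of length $n-1$, and let $R$ and $Y$ be given
by~\eqref{eq:state}. For every $I\subseteq[n-1]\setminus R^-$,
\begin{equation}\label{eq:pasep}
\sum_{\substack{u\in\SFE_{(1,\dots,1)}\\ \Des(u)\setminus R^-=I\\
\LC_R(u)=p(Y)}}
\alpha^{-\sta(u)}\beta^{-\stb(u)}q^{\wt_R(u)}
=\sum_{\substack{\sigma\in\SG_n\\ \Rec(\sigma)\setminus R^-=I\\
\GDes(\sigma)\setminus R=Y}}
\alpha^{-\sta(\sigma)}\beta^{-\stb(\sigma)}q^{\tw_R(\sigma)}.
\end{equation}
The sum of these quantities over $I$ is the stationary probability of
$X$ in the two-species PASEP with parameters $\alpha,\beta,q$, up to a
factor that is the same for all states with $|R|$ light particles.
\end{theorem}

\begin{proof}
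Since $u$ and $\Phi_R(u)$ have the same history, they have the same
values of $\sta$ and $\stb$. So~\eqref{eq:pasep} follows from
Theorem~\ref{thm:main}. By Propositions~\ref{prop:FV}
and~\ref{prop:red}, the sum over $I$ of the right-hand side is $f(X)$.
We conclude by Proposition~\ref{prop:stat}.
\end{proof}

For example, take $X=AE$, so that $R=\{2\}$ and $Y=\{3\}$. The
permutations $132$, $231$, $312$, $321$ contribute $1$, $qa$, $q^2ab$,
$qb$, and $f(AE)=(1+qa)(1+qb)$. In the same way $f(EA)=a(1+qb)$,
$f(AD)=b(1+qb)$ and $f(DA)=(1+qb)^2$.

\section{Variations on the recoil classes}\label{sec:var}

In this section we are in the ordinary case and $R=\emptyset$. The
\emph{code} $c(\pi)$ of $\pi\in\SG_n$ is the subexcedent function whose
$k$-th entry is the number of letters larger than $k$ to the left of
$k$. We have $\Des(c(\pi))=\Rec(\pi)$, and $\inv(c(\pi))$ is the number
$\inv(\pi)$ of inversions of $\pi$. The letter $k$ is a left-to-right
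maximum when $c(\pi)_k=0$, and a right-to-left maximum when
$c(\pi)_k=n-k$.

\subsection{Following both kinds of maxima}

Let $\GDes^0(\sigma)$ be the set of letters $k<n$ that are either a
descent top or the last letter of $\sigma$. This is the second
convention of~\cite{Nu}, where the following result is obtained without
the right-to-left maxima.

\begin{theorem}\label{thm:zero}
There is a bijection $\pi\mapsto\sigma$ of $\SG_n$ preserving the
recoil set, the set of left-to-right maxima and the set of
right-to-left maxima, such that
\[
\LC(c(\pi))=\{n-k\mid k\in\GDes^0(\sigma)\}
\quad\text{and}\quad \wt(c(\pi))=\tot(\sigma).
\]
\end{theorem}

\begin{proof}
Let $u=c(\pi)$ and $(T,B,w)=\phi(u)$. Run Algorithm~\ref{alg:FV} for
$k=1,\dots,n-1$, but erase the current slot when $k+1\in T$, even if it
is the last slot. Round $k$ now starts with exactly $h_k+1$ slots.
Replace the single slot left at the end by $n$, and call the result
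$\sigma$. This is the Fran\c con--Viennot bijection in the second
convention. The proof of Proposition~\ref{prop:FV}, with $\sigma$ in
place of $\sigma\infty$, shows that it is bijective, that
$\GDes^0(\sigma)=\{k\mid k+1\in T\}$ and $\tot_k(\sigma)=w_k$, and that
recoils and left-to-right maxima have the same description as before.
By Proposition~\ref{prop:deck}, only the right-to-left maxima remain to
be considered.

A letter $k<n$ is a right-to-left maximum of $\sigma$ when no slot is
left to its right after round $k$, that is, when $\bar w_k=0$ and
$k+1\in T$. In the deck, this says that after move $k$ no black card
lies below position $u_k$, while the bottom card is black. This happens
exactly when $u_k=n-k$.
\end{proof}

\subsection{Lattice congruences}

The edges of the right weak order on $\SG_n$ join permutations that
differ by the exchange of two adjacent letters $x<y$. The \emph{type}
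of such an edge is $(x,y,L)$, where $L$ is the set of letters $z$ with
$x<z<y$ lying to the left of the exchanged pair. A \emph{restriction}
of $(x,y,L)$ is a type $(x',y',L')$ with $x\le x'<y'\le y$ and
$L'=\{z\in L\mid x'<z<y'\}$. We use the following description, due to
Reading~\cite{Re}. For every lattice congruence there is a set $\Gamma$
of types such that
\begin{itemize}
\item the classes are the connected components of the graph formed by
the edges with type in $\Gamma$;
\item every type having a restriction in $\Gamma$ belongs to $\Gamma$.
\end{itemize}

\begin{theorem}\label{thm:opt}
Let $n\ge3$. For a lattice congruence of the right weak order on
$\SG_n$, the following are equivalent.
\begin{enumerate}
\item The pairs $(p(\GDes(\sigma)),\tot(\sigma))$ and
$(\LC(c(\sigma)),\wt(c(\sigma)))$ are equidistributed on every class.
\item The statistics $\mak$ and $\inv$ are equidistributed on every
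class.
\item Two permutations are congruent whenever they have the same recoil
set and $n-2$ is a left-to-right maximum of both or of neither.
\end{enumerate}
\end{theorem}

\begin{proof}
The bijection $\pi\mapsto\Phi(c(\pi))$ preserves $\Rec$ and $\LRM$, so
Theorem~\ref{thm:main} shows that (3) implies (1). Clearly (1) implies
(2). Assume (2).

Suppose that $(i,i+2,\{i+1\})\notin\Gamma$ for some $i\le n-2$. Let
$\mathcal C$ be the set of permutations in which $i+1,i,i+2$ appear in
this order. An edge leaving $\mathcal C$ has this type or its
restriction $(i,i+1,\emptyset)$, so $\mathcal C$ is a union of classes.
It contains a permutation with one inversion, and hence some $\sigma$
with $\mak(\sigma)=1$. Then $\Phi^{-1}(\sigma)$ has a single nonzero
entry, equal to $1$. By Theorem~\ref{thm:main}, all letters of $\sigma$
but one are left-to-right maxima, and $n$ is the only descent top. The
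exceptional letter thus follows $n$ and ends $\sigma$. It must be $i$,
which is impossible since $i$ precedes $i+2$.

Suppose next that $(i,i+2,\emptyset)\notin\Gamma$ for some $i\le n-3$.
As before, the set $\mathcal C'$ of permutations in which $i+2,i,i+1$
appear in this order is a union of classes. It contains a permutation
with $\binom n2-1$ inversions, and hence some $\sigma$ with
$\mak(\sigma)=\binom n2-1$. The word $u=\Phi^{-1}(\sigma)$ is obtained
from $(n-1,\dots,1,0)$ by decreasing one entry by one. Since
$i\notin\Rec(\sigma)$, this is the $i$-th entry.

We follow the deck for this word. It is entirely white before move $i$,
so $w_i=0$ and $i\in B$. After the next deal, the black card is at the
bottom of a deck of $n-i-1\ge2$ cards. Hence $w_{i+1}=1$, and move
$i+1$ puts a second black card under the first. That card is dealt, and
$w_{i+2}=1$. In Algorithm~\ref{alg:FV} there is thus one slot to the
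left of $i$, and both $i+1$ and $i+2$ are written in the second slot.
So $i+2$ is to the right of $i$, a contradiction.

A type $(x,y,L)$ with $y\ge x+3$ has a restriction $(x,x+2,L')$ with
$x\le n-3$. Consequently $\Gamma$ contains every type, except possibly
$(n-2,n,\emptyset)$ and the types $(k,k+1,\emptyset)$. Now prescribe
the recoil set and whether $n-2$ is a left-to-right maximum. The
corresponding permutations are the linear extensions of a partial
order: we fix the relative order of each pair $k,k+1$ and, if $n-2$
precedes $n-1$, that of $n-2$ and $n$. They are therefore connected by
edges staying in this set. Such an edge has none of the excepted types,
since each of these changes the prescribed data. This proves (3).
\end{proof}

For $n\ge4$, the co-sylvester congruence does not satisfy (3), as it
separates $1324\cdots n$ from $3124\cdots n$. The smallest failure of
the equidistribution is given by $4132$, which is alone in its class
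and has $\inv=4$ and $\mak=5$.

\end{document}
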